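\documentclass[aps,prl,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Hu}{H_\uparrow}
\newcommand{\Hd}{H_\downarrow}
\newcommand{\Bb}{\bar B}
\begin{document}

\title{Exact Bounds on the Effective Energy and Vacuum Stability\\
for QED in 2+1 Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound the one-loop energy of 2+1 dimensional charged particles in a
static magnetic field, without expanding in the field or in its
derivatives. For spin 1/2 fermions of any mass, we prove that the uniform
field is the unique minimum among all smooth periodic fields with the same
flux per unit area. The same holds for spin 0 bosons if $m^2\ge e\Bb/2$,
where $\Bb$ is the mean field, and for bosons of any mass among fields that
nowhere fall below $3\Bb/4$. For fermions in fields with a translational or
rotational symmetry, we also prove that the full derivative correction is
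negative. It lowers the energy, but never enough to destabilize the uniform
field.
\end{abstract}
\maketitle

Magnetic flux is conserved in 2+1 dimensional electrodynamics (QED$_3$), and
a basic question about the vacuum is whether it prefers to spread a given
flux evenly. Cangemi, D'Hoker and Dunne~\cite{cdd1} computed the effective
action through two derivatives of the field strength. They found that the
gradient term lowers the energy, for fermions of any mass and for bosons
with $m\gtrsim0.9\,(eB)^{1/2}$, and proposed an instability toward
inhomogeneous fields. In a sequel~\cite{cdd2} they found no instability at
fixed flux within the range of that expansion, or within one solvable family
of profiles. They left open whether some other inhomogeneous field minimizes
the energy. A derivative expansion cannot decide this, since the competing
fields may vary over a magnetic length.

Here we settle the question for fermions, and for bosons in a range of
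masses containing the one where the instability was proposed. We absorb the
charge $e$ into the gauge field, and let $B(\vec x)$ be smooth and periodic
on an arbitrary lattice. It may change sign, and the flux per cell need not
be quantized. The cell may be as large as we please, so localized
fluctuations, repeated at large distances, are included. A bar denotes the
cell average, $\delta B=B-\Bb$, and by charge conjugation we take $\Bb\ge0$.
With $\vec\Pi=-i\vec\nabla-\vec A$ and $Q=\Pi_1+i\Pi_2$, the two spin states
are governed by
\begin{equation}
\Hu=Q^\dagger Q=\vec\Pi^2-B,\qquad \Hd=QQ^\dagger=\vec\Pi^2+B .
\end{equation}
Let $\tr$ be the trace per unit area~\cite{trace}, and put
$Z_{\uparrow,\downarrow}=\tr e^{-tH_{\uparrow,\downarrow}}$,
$Z_-=(Z_\uparrow+Z_\downarrow)/2$ and $Z_+=\tr e^{-t\vec\Pi^2}$. The
energies per unit area of a 2-component fermion $(-)$ and of a complex
scalar $(+)$ are
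\begin{equation}
{\cal E}_\mp[B]=\pm\frac1{2\sqrt\pi}\int_0^\infty\!\frac{dt}{t^{3/2}}\,
e^{-m^2t}\Bigl[Z_\mp(t)-\frac1{4\pi t}\Bigr].
\label{energy}
\end{equation}
A 4-component spinor has twice the energy ${\cal E}_-$. The bracket is
$O(t)$ at small $t$ and bounded at large $t$, so the integral converges for
all $m\ge0$. In a constant field~\cite{schwinger},
$Z_\mp=\ell_\mp(tB)/4\pi t$ with
\begin{equation}
\ell_-(u)=u\coth u,\qquad \ell_+(u)=u/\sinh u ,
\end{equation}
and we write $\varepsilon_\mp(B)$ for the corresponding energy.

We shall establish three inequalities. For fermions of any mass,
\begin{equation}
{\cal E}_-[B]\ge\varepsilon_-(\Bb).
\label{main}
\end{equation}
For bosons,
\begin{equation}
{\cal E}_+[B]\ge\varepsilon_+(\Bb)\quad\text{if } m^2\ge\tfrac12\Bb
\text{ or } \min B\ge\tfrac34\Bb .
\label{boson}
\end{equation}
In both, equality holds only for constant $B$. Finally, if $B$ depends on
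one coordinate only, then for any mass
\begin{equation}
{\cal E}_-[B]\le\overline{\varepsilon_-(B)} .
\label{upper}
\end{equation}
The last bound also holds for the total energy of a rotationally symmetric
flux tube.

All three follow from a local sum rule, in which the spin is flipped once
along the proper time interval. Define
\begin{equation}
M_t=\int_0^t ds\,e^{-s\Hu}e^{-(t-s)\Hd}.
\end{equation}
Then, at every point and for every $t>0$,
\begin{equation}
M_t(\vec x,\vec x)=\frac1{4\pi}.
\label{sumrule}
\end{equation}
To prove this, let $z=x_1+ix_2$. We have $[Q,z]=0$ and $[Q^\dagger,z]=-2i$,
so that $[\Hu,z]=-2iQ$. Duhamel's formula and $Q\Hu=\Hd Q$
give~\cite{domains}
\begin{equation}
[e^{-t\Hu},z]=2i\!\int_0^t\! ds\,e^{-s\Hu}Qe^{-(t-s)\Hu}=2iM_tQ .
\end{equation}
Since $\partial_tM_t=e^{-t\Hu}-M_t\Hd$, it follows that
\begin{equation}
[e^{-t\Hu}Q^\dagger,z]=2iM_t\Hd-2ie^{-t\Hu}=-2i\,\partial_tM_t .
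\end{equation}
The operator $e^{-t\Hu}Q^\dagger$ has a smooth kernel, so the kernel of its
commutator with $z$ vanishes on the diagonal. Hence $M_t(\vec x,\vec x)$
does not depend on $t$. To find its value we use the path integral
(Feynman-Kac-It\^o formula~\cite{simon}) over closed Brownian loops
$\vec y(\tau)$ of duration $t$ based at $\vec x$. With
$\beta(\tau)=B(\vec y(\tau))$,
\begin{equation}
M_t(\vec x,\vec x)=\int_0^t\!\frac{ds}{4\pi t}\,
\mathbb E\Bigl[e^{-i\oint\vec A\cdot d\vec y+\int_0^s\beta-\int_s^t\beta}
\Bigr].
\label{loops}
\end{equation}
As $t\to0$, the exponential stays bounded and tends to 1 in probability.
This proves (\ref{sumrule}).

Duhamel's formula also gives $Z_\uparrow-Z_\downarrow=2\tr(BM_t)$. The sum
rule therefore implies
\begin{equation}
\tr M_t=\frac1{4\pi},\qquad Z_\uparrow-Z_\downarrow=\frac{\Bb}{2\pi}.
\label{two}
\end{equation}
The second relation is the familiar index theorem~\cite{ac}.

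We now read (\ref{two}) as the normalization and the mean of a probability
distribution. Let $P$ be the measure on pairs $\lambda,\mu\ge0$ defined by
\begin{equation}
\tr\bigl[f(\Hu)\,g(\Hd)\bigr]=\int dP(\lambda,\mu)\,f(\lambda)\,g(\mu).
\end{equation}
It is positive, since the trace of a product of two projections is
nonnegative. In a discrete basis it would give the weight
$|\langle\lambda|\mu\rangle|^2$ to each pair of eigenstates of $\Hu$ and
$\Hd$. To a pair we assign the effective field $b=(\mu-\lambda)/2$, and the
mean value of $e^{-tx}$ over the interval with endpoints $\lambda$ and
$\mu$,
\begin{equation}
\rho_t(\lambda,\mu)=\frac{e^{-t\lambda}-e^{-t\mu}}{t(\mu-\lambda)}
=e^{-t(\lambda+\mu)/2}\,\frac{\sinh tb}{tb}.
\end{equation}
With the notation $\langle\cdots\rangle_t=4\pi t\int dP\,\rho_t\,(\cdots)$,
the relations (\ref{two}) become
\begin{equation}
\langle1\rangle_t=1,\qquad\langle b\rangle_t=\Bb .
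\label{moments}
\end{equation}
Moreover $(e^{-t\lambda}+e^{-t\mu})/2=\rho_t\,\ell_-(tb)$, so that
\begin{equation}
Z_-(t)=\frac1{4\pi t}\,\bigl\langle\ell_-(tb)\bigr\rangle_t .
\label{mixture}
\end{equation}
Thus the exact heat trace in an arbitrary field is an average of constant
field heat traces, and the averaged field equals $\Bb$. The function
$\ell_-$ is strictly convex, since
$\ell_-''=2(u\coth u-1)/\sinh^2u>0$. By Jensen's inequality,
\begin{equation}
Z_-(t)\ge\frac{\ell_-(t\Bb)}{4\pi t}\qquad\text{for all }t>0 .
\label{heat}
\end{equation}
Inserting this in (\ref{energy}) proves (\ref{main}).

Equality requires $b=\Bb$ almost everywhere with respect to $P$. Now
$2\,\delta B=\Hd-\Hu-2\Bb$. Using this twice, with cyclicity of the trace,
we find for $0<s<t$
\begin{align}
\Omega(s)&\equiv\tr\bigl[\delta B\,e^{-s\Hu}\,\delta B\,e^{-(t-s)\Hd}\bigr]
\nonumber\\
&=\int dP\,(b-\Bb)^2\,e^{-s\lambda-(t-s)\mu}.
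\label{variance}
\end{align}
This is the squared Hilbert-Schmidt norm of
$e^{-s\Hu/2}\,\delta B\,e^{-(t-s)\Hd/2}$. The exponentials are injective and
have dense range, so $\Omega$ vanishes only if $\delta B=0$. The minimum is
therefore unique.

The excess in (\ref{heat}) can be written exactly, which permits a
comparison with Ref.~\cite{cdd1}. We have
\begin{align}
Z_-(t)-\frac{\ell_-(t\Bb)}{4\pi t}&=\int_0^t ds\,w(s)\,\Omega(s),
\label{excess}\\
w(s)&=\frac{(t-s)e^{-2s\Bb}+se^{2(t-s)\Bb}-t}{\sinh^2t\Bb}.\nonumber
\end{align}
Here $w\ge0$ by convexity of the exponential, and $w=2s(t-s)/t$ at $\Bb=0$.
To verify (\ref{excess}), set $\omega(s)=\tr[e^{-s\Hu}e^{-(t-s)\Hd}]$, so
that $4\Omega=(\partial_s-2\Bb)^2\omega$. The weight vanishes at both ends
and obeys $(\partial_s+2\Bb)^2w=-4t\Bb^2/\sinh^2t\Bb$. Two integrations by
parts turn the right side of (\ref{excess}) into
\begin{equation}
\tfrac14\bigl[w'(0)Z_\downarrow-w'(t)Z_\uparrow\bigr]
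-\frac{t\Bb^2}{\sinh^2t\Bb}\,\tr M_t ,
\end{equation}
and by (\ref{two}) this equals the left side.

To second order in $\delta B=\sum_k\delta B_ke^{i\vec k\cdot\vec x}$, we may
evaluate $\Omega$ with constant field heat kernels. A mode contributes
$|\delta B_k|^2\,\Bb\,e^{(2s-t)\Bb-k^2\gamma/\Bb}/(4\pi\sinh t\Bb)$, where
$\gamma=\sinh(s\Bb)\sinh((t-s)\Bb)/\sinh(t\Bb)$. After symmetrizing under
$s\to t-s$, the coefficient of $|\delta B_k|^2$ in (\ref{excess}) is
\begin{align}
&\frac{t\Bb}{2\pi\sinh^2t\Bb}\int_0^tds\,\gamma\,e^{-k^2\gamma/\Bb}
\nonumber\\
&\qquad=\frac t{8\pi}\,\ell_-''(t\Bb)
+\frac{t\,k^2}{32\pi\Bb}\,\ell_-'''(t\Bb)+O(k^4).
\label{check}
\end{align}
The first line is a proper time form of the known static vacuum polarization
in a magnetic field~\cite{polarization}. The $k^2$ term, inserted in
(\ref{energy}), reproduces the coefficient $f_1(u)=-\frac u2\ell_-'''(u)$ of
Ref.~\cite{cdd1}, including its normalization. The negative gradient energy
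found there is thus the first correction in the expansion of a positive
function of $k^2$.

We turn to bosons. Since $\vec\Pi^2=(\Hu+\Hd)/2$, the Golden-Thompson
inequality~\cite{gt} gives
\begin{equation}
Z_+(t)\le\int dP\,e^{-t(\lambda+\mu)/2}
=\frac1{4\pi t}\,\bigl\langle\ell_+(tb)\bigr\rangle_t .
\label{GT}
\end{equation}
For $\Bb=0$ this proves (\ref{boson}), because $\ell_+(u)<1$ for $u\ne0$;
that case is ordinary diamagnetism~\cite{simon}. For $\Bb>0$, Jensen's
inequality does not apply, because $\ell_+$ is not concave. Indeed,
\begin{equation}
\ell_+''(u)\sinh^3u=\sum_{n\ge1}\frac{2^{2n-1}(2n-3)}{(2n+1)!}\,u^{2n+1}.
\end{equation}
Only the first coefficient is negative, so $-\ell_+''$ changes sign exactly
once on $u>0$, from positive to negative, at a point $u_0$. We shall recover
the required sign by integrating over proper time first.

Subtracting a tangent line with the help of (\ref{moments}), we obtain from
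(\ref{GT})
\begin{align}
&{\cal E}_+[B]-\varepsilon_+(\Bb)\ge
\int_0^\infty\!\frac{dt\,e^{-m^2t}}{2\sqrt\pi\,t^{3/2}}
\int dP\,\rho_t\,\Delta_t(b),\label{tangent}\\
&\Delta_t(b)=\ell_+(t\Bb)+t(b-\Bb)\,\ell_+'(t\Bb)-\ell_+(tb).\nonumber
\end{align}
The double integral converges absolutely. At small $t$, we use
$|\Delta_t|\le Ct^2(b-\Bb)^2$, Eq.~(\ref{variance}), and the H\"older bound
$\Omega\le Z_\uparrow\max\delta B^2$. These give
$\int dP\rho_t|\Delta_t|=O(t)$. At large $t$, we use
$|\Delta_t|\le C(1+|b|)$ and $\langle|b|\rangle_t\le4\pi Z_-$, which give
$O(1/t)$.

Because $\ell_+$ is even and $\ell_+'(t\Bb)<0$,
\begin{equation}
\Delta_t(b)\ge\Delta_t(|b|)
=-t^2\!\int_{\Bb}^{|b|}\!dr\,(|b|-r)\,\ell_+''(tr),
\label{taylor}
\end{equation}
with strict inequality for $b<0$. Setting $u=tr$, we see that the right side
of (\ref{tangent}) is at least
\begin{equation}
\int\!\frac{dP}{2\sqrt\pi}\int_{\Bb}^{|b|}\!dr\,\frac{|b|-r}{r^{3/2}}\,
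I\Bigl(\frac{\lambda+m^2}r,\frac{\mu+m^2}r\Bigr),
\label{reduced}
\end{equation}
where $I$ is the symmetric function
\begin{equation}
I(p,q)=-\int_0^\infty du\,u^{1/2}\,\rho_u(p,q)\,\ell_+''(u).
\end{equation}
The oriented measure $(|b|-r)\,dr$ is positive whether $|b|$ lies above or
below $\Bb$. It remains to determine the sign of $I$.

Positivity of $I$ persists when its arguments are increased. To see this,
let $0\le p\le q$ and $p'\le q'$, with $p'\ge p$ and $q'\ge q$. The quantity
$-\partial_u\log\rho_u(p,q)$ is the mean of $x$ over $[p,q]$ with weight
$e^{-ux}$, and it increases with either endpoint. The ratio
$R(u)=\rho_u(p',q')/\rho_u(p,q)$ is therefore nonincreasing. Hence
$-[R(u)-R(u_0)]\,\ell_+''(u)\ge0$ for all $u>0$, and
\begin{equation}
I(p',q')\ge R(u_0)\,I(p,q).
\label{monotone}
\end{equation}

Two values of $I$ will suffice. Let
$J_\nu(x)=-\int_0^\infty du\,u^\nu e^{-xu}\ell_+''(u)$. We insert
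$\ell_+=2u\sum_{n\ge0}e^{-(2n+1)u}$, integrate term by term for $\nu>1$, and
continue analytically to $\nu>-1$. In terms of Hurwitz zeta functions with
$a=(1+x)/2$,
\begin{align}
\frac{J_\nu(x)}{2^{1-\nu}\Gamma(\nu+1)}
={}&(1-\nu)\,\zeta(\nu,a)+\nu x\,\zeta(\nu+1,a)\nonumber\\
&-\tfrac14(\nu+1)\,x^2\,\zeta(\nu+2,a).
\end{align}
Now $I(\frac12,\frac12)=J_{1/2}(\frac12)$ and
$I(0,\frac32)=\frac23[J_{-1/2}(0)-J_{-1/2}(\frac32)]$, so that~\cite{zeta}
\begin{align}
\frac{I(\tfrac12,\tfrac12)}{\sqrt{\pi/8}}
={}&\zeta(\tfrac12,\tfrac34)+\tfrac12\zeta(\tfrac32,\tfrac34)
-\tfrac3{16}\zeta(\tfrac52,\tfrac34)>0.08,\nonumber\\
\frac{I(0,\tfrac32)}{\sqrt{8\pi}}
={}&\zeta(-\tfrac12,\tfrac12)-\zeta(-\tfrac12,\tfrac54)
+\tfrac12\zeta(\tfrac12,\tfrac54)\nonumber\\
&+\tfrac3{16}\zeta(\tfrac32,\tfrac54)>0.005 .
\end{align}
By (\ref{monotone}), $I$ is positive for nonnegative arguments whenever both
are at least $1/2$, or one is at least $3/2$.

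We apply this to (\ref{reduced}). If $|b|>\Bb$, then $r\le|b|$, and the
larger argument is at least $|\mu-\lambda|/r\ge2$. If $|b|<\Bb$, then
$r\le\Bb$, and we need one of the hypotheses in (\ref{boson}). When
$m^2\ge\Bb/2$, both arguments are at least $1/2$. When $\min B\ge3\Bb/4$, we
have $\Hd=\Hu+2B\ge3\Bb/2$, so the second argument is at least $3/2$. In
every case $I>0$, which proves (\ref{boson}). Equality forces $|b|=\Bb$ in
(\ref{reduced}) and $b\ge0$ in (\ref{taylor}). Then $\delta B=0$ by
(\ref{variance}).

The upper bound (\ref{upper}) uses the sum rule at each point, rather than
only (\ref{two}). Let $dW$ be the loop measure for $Z_\uparrow$. It carries
the weight $(4\pi t)^{-1}\exp(-i\oint\vec A\cdot d\vec y+\int_0^t\beta)$ and
includes the average over the base point, so that $\int dW=Z_\uparrow$. It is
invariant under shifts of $\tau$ around the loop. If $B=B(x_1)$, choose
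$\vec A=(0,A(x_1))$. The Gaussian integral over $y_2$ then replaces the
phase by
\begin{equation}
\exp\Bigl[-\int_0^td\tau\,\bigl(A(y_1(\tau))-\{A\}\bigr)^2\Bigr]>0,
\end{equation}
where braces denote the average over $\tau$. Thus $dW$ is a positive measure
on the histories $\beta(\tau)$.

Introduce the convex function $\phi$ and the positive periodic function $Y$,
\begin{align}
\phi(B)&=\frac{2B}{1-e^{-2tB}}=B+\frac{\ell_-(tB)}t,\nonumber\\
Y(\tau)&=\int_{\tau-t}^\tau ds\,\exp\Bigl(-2\int_s^\tau\beta\Bigr).
\end{align}
We multiply (\ref{sumrule}) by $\phi(B(\vec x))$ and average over $\vec x$.
By (\ref{loops}) and shift invariance,
\begin{equation}
\frac{\overline{\phi(B)}}{4\pi}=\int\! dW\,Y(0)\,\phi(\beta(0))
=\int\! dW\,\{Y\phi(\beta)\}.
\label{weighted}
\end{equation}
We claim that $\{Y\phi(\beta)\}\ge1$ on every loop. Put
$c=1-e^{-2t\{\beta\}}$, so that $\dot Y=c-2\beta Y$. Averaging $\dot Y$ and
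$\dot Y/Y$ over a period gives $\{\beta Y\}=c/2$ and $c\{1/Y\}=2\{\beta\}$.
For $c\ne0$, it follows that
\begin{equation}
\kappa\equiv\frac{\{\beta Y\}}{\{Y\}}=\frac{\{\beta\}}{\{Y\}\{1/Y\}} .
\end{equation}
By the Schwarz inequality, $\kappa$ lies between $0$ and $\{\beta\}$.
Jensen's inequality with weight $Y$ now yields
\begin{equation}
\{Y\phi(\beta)\}\ge\{Y\}\,\phi(\kappa)
=\frac{1-e^{-2t\{\beta\}}}{1-e^{-2t\kappa}}\ge1 .
\end{equation}
The case $c=0$ follows by continuity. Hence (\ref{weighted}) is at least
$Z_\uparrow=Z_-+\Bb/4\pi$. Together with (\ref{heat}), this gives
\begin{equation}
\ell_-(t\Bb)\le4\pi t\,Z_-(t)\le\overline{\ell_-(tB)},
\label{sandwich}
\end{equation}
and (\ref{upper}) is proved.

For a smooth, compactly supported, rotationally symmetric field, we fix the
radial path $r(\tau)$ and integrate over the angle. The phase becomes a
positive multiple of
$\sum_{l\in\mathbb Z}\exp[-\int d\tau\,(l-\Phi(r))^2/r^2]$, where
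$2\pi\Phi(r)$ is the flux within radius $r$. The measure is again positive.
We now integrate the base point over the plane. The quantity
$Y\phi(\beta)-1$ vanishes on loops that miss the tube, so it is integrable,
and the argument above gives
\begin{equation}
\int d^2x\,\Bigl[\frac{\phi(B)}{4\pi}-e^{-t\Hu}(\vec x,\vec x)\Bigr]\ge0 .
\end{equation}
Adding the same inequality for $-B$ and integrating over $t$, we find that
the energy of the tube is at most $\int d^2x\,\varepsilon_-(B(\vec x))$.

The main physical consequence is that the uniform magnetic field is stable at
fixed flux. By (\ref{upper}), the negative sign found at second order in
Ref.~\cite{cdd1} is shared by the full derivative correction for fermions in
symmetric fields. By (\ref{main}), this gain is always smaller than the cost
$\overline{\varepsilon_-(B)}-\varepsilon_-(\Bb)$ of making the field
nonuniform. The Maxwell energy $\overline{B^2}/2e^2$ is also least for the
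uniform field, so the conclusion holds at every value of the coupling. For
bosons, (\ref{boson}) excludes inhomogeneous minima of any amplitude when
$m\ge0.71\,\Bb^{1/2}$, and shows stability against small fluctuations of any
wavelength for all $m$. In particular, the static one-loop energy provides no
mechanism for destabilizing the magnetized vacuum proposed by
Hosotani~\cite{hosotani}.

Since (\ref{heat}) holds at each proper time, it may be integrated against
other positive weights. At temperature $T$ and zero chemical potential, the
factor $t^{-3/2}/2\sqrt\pi$ in (\ref{energy}) is replaced by
$(T/t)\sum_{n\in\mathbb Z}e^{-t(2n+1)^2\pi^2T^2}$. The uniform field thus
minimizes the fermion free energy at all temperatures. For $m>0$ it also
minimizes the mean induced condensate $-\partial{\cal E}_-/\partial m$, so
inhomogeneities can only enhance the effect studied in Ref.~\cite{miransky}.
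With the weight $e^{-m^2t}/t$, we find that it maximizes the fermion
determinant per unit area of massive Euclidean QED$_2$.

It is useful to compare these bounds with earlier work. The derivative
expansion has been extended and reorganized~\cite{later}, and its leading
term has been derived rigorously in 3+1 dimensions~\cite{gls}. Beyond that
regime, energies have been obtained for particular profiles, exactly or
numerically~\cite{cdd2,tubes}. The general lower bound known to us is
${\cal E}_-\ge0$, which follows from reflection positivity~\cite{bfs,fry}.
Inequality (\ref{main}) replaces zero by the optimal function of the flux.
The closest extremal result is that of Berman~\cite{berman}, who proved a
sharp form of a conjecture of Gillet and Soul\'e: on the sphere, constant
curvature maximizes the massless two-dimensional determinant with zero modes
removed. In the other direction, Fry~\cite{fry} bounded the energy of any
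field of one sign by $(1/6\pi)\int d^2x\,|B|^{3/2}$. For symmetric fields,
(\ref{upper}) removes the sign condition and lowers the coefficient to the
constant field value $\zeta(3/2)/4\sqrt2\pi^2$. The sum rule (\ref{sumrule})
is a proper time form of the Ward identity stating that a constant vector
potential induces no current, with $1/4\pi$ the anomalous contact term of
two-dimensional QED~\cite{schwinger2}. What we believe to be new is its use
as a probability normalization in (\ref{mixture}), and the bounds that
follow.

Some cases remain open. We have not proved (\ref{upper}) for fields without a
continuous symmetry. Nor have we proved (\ref{boson}) when both $m^2<\Bb/2$
and $\min B<3\Bb/4$. Electric backgrounds, nonzero chemical potential and
photon loops lie outside our analysis. For fermions, any instability of the
uniform magnetic state would have to come from effects of this kind.

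\begin{thebibliography}{99}
\bibitem{trace} For operators commuting with the magnetic translations of the
lattice, $\tr O$ is the cell average of $O(\vec x,\vec x)$. This is a
faithful normal semifinite trace for any value of the flux. It is cyclic and
obeys H\"older's inequality. Hilbert-Schmidt norms refer to this trace. We
use $B=\partial_1A_2-\partial_2A_1$, so that $[\Pi_1,\Pi_2]=iB$.
\bibitem{domains} For periodic fields and for flux tubes, $\vec A$ can be
chosen smooth with all its derivatives of positive order bounded. The
operators involved then preserve Schwartz space, where the commutator
identities hold. For $t>0$, the kernels of $e^{-t\Hu}Q^\dagger$ and $M_t$ are
smooth and decay rapidly off the diagonal. Periodicity is not used in
proving (\ref{sumrule}).
\bibitem{zeta} With $N=a+2$, the Euler-Maclaurin formula gives
$\zeta(\nu,a)\simeq a^{-\nu}+(a+1)^{-\nu}+N^{1-\nu}/(\nu-1)+N^{-\nu}/2
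+\nu N^{-\nu-1}/12-\nu(\nu+1)(\nu+2)N^{-\nu-3}/720$. The error is bounded by
the first omitted term. To within $10^{-4}$,
$\zeta(\frac12,\frac34)=-1.0954$, $\zeta(\frac32,\frac34)=3.2970$,
$\zeta(\frac52,\frac34)=2.4915$, $\zeta(-\frac12,\frac12)=0.0609$,
$\zeta(-\frac12,\frac54)=-0.4097$, $\zeta(\frac12,\frac54)=-1.7600$ and
$\zeta(\frac32,\frac54)=2.2130$.
\end{thebibliography}

\end{document}
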